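\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\bG}{\mathbb G}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[$p$-harmonic functions at characteristic points]{The rate of vanishing of $p$-harmonic functions at characteristic points in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:intro}

Two old questions in potential theory ask how fast a positive solution of an elliptic equation decays at a part of the boundary where it vanishes, and whether all such solutions decay alike. For the Laplacian the second question is answered by the boundary Harnack principle, which holds in non-tangentially accessible (NTA) domains \cite{JK} and in uniform domains \cite{A}. For the Euclidean $p$-Laplacian this principle was proved for $C^{1,1}$ domains in \cite{AKSZ}. Lewis and Nystr\"om \cite{LN1}, \cite{LN2} proved it for Lipschitz domains, together with the H\"older continuity of the quotient of two solutions. Very recently Hara \cite{Ha} established the principle in all uniform domains of $\R^n$, also for homogeneous monotone operators with admissible weights.

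This paper is concerned with the same questions for the subelliptic equation
\begin{equation}\label{pharm}
\mathcal L_p u=\sum_{i=1}^m X_i\big(|Xu|^{p-2}X_iu\big)=0,\qquad 1<p<\infty,
\end{equation}
where $X_1,\dots,X_m$ are the horizontal vector fields of the Heisenberg group $\Hn$, or of another Carnot group. Here even a smooth domain $\Om$ has singular boundary points. They form the \emph{characteristic set} $\Sigma_\Om$, on which every $X_i$ is tangent to $\p\Om$. When $p=2$, Capogna and Garofalo \cite{CG} proved the boundary Harnack principle in NTA domains. Jerison \cite{J1} studied isolated characteristic points and discovered that the paraboloids $\{t>\mu|z|^2\}$ behave like cones, with a rate of decay that depends on $\mu$. Upper bounds for linear equations were obtained in \cite{LU}, \cite{CGN} under an outer ball condition, and in \cite{AT}, which also contains a second order expansion at the origin in $\{t>0\}$.

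The nonlinear problem was taken up by Garofalo and Phuc \cite{GP}. For a solution vanishing on the boundary near $g_0\in\p\Om$ they studied the estimate
\begin{equation}\label{lin}
\frac{u(g)}{u(A_r(g_0))}\asymp\frac{d_\Om(g)}{r},\qquad g\in\Om\cap B(g_0,r).
\end{equation}
Here $d_\Om(g)$ is the sub-Riemannian distance from $g$ to $\p\Om$, $A_r(g_0)$ is a corkscrew point, and $\asymp$ means that the ratio of the two sides lies between two positive constants. They proved the upper bound in NTA domains of $\Hn$ with a uniform outer ball condition. In $C^{1,1}$ domains they obtained the lower bound and a boundary comparison principle away from $\Sigma_\Om$, and they asked whether the latter holds on $\Sigma_\Om$. As they point out, \eqref{lin} itself fails there: the solution $t$ in $\{t>0\}$ decays too fast, and Jerison's solutions can decay too slowly.

Our results, for all $1<p<\infty$ unless otherwise stated, are the following:
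\begin{itemize}
\item[1)] a two-sided estimate which replaces \eqref{lin} and holds on the whole boundary of a $C^{2,\alpha}$ domain, whatever its characteristic set (Theorem \ref{T:rate});
\item[2)] a positive answer to the question of \cite{GP}, in every uniform domain of every Carnot group (Theorem \ref{T:cp});
\item[3)] a comparison principle for solutions in two different domains, from which 1) and 2) are derived (Theorem \ref{T:two});
\item[4)] for $p\ge3$, a real analytic domain in $\mathbb H^1$ in which the quotient of two solutions is not H\"older continuous (Theorem \ref{T:holder}).
\end{itemize}

To state the first result, let $\Om=\{F>0\}\subset\Hn$ be a bounded domain, where $F$ is of Euclidean class $C^{2,\alpha}$, $0<\alpha\le1$, and $\nabla F\ne0$ on $\{F=0\}$. For $\xi\in\p\Om$ put
\[
\ell(\xi)=|XF(\xi)|,
\]
so that $\Sigma_\Om=\{\ell=0\}$. If $\ell(\xi)\le|\p_tF(\xi)|$, we attach to $\xi$ the dilation invariant domain
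\begin{equation}\label{cone}
K_\xi=\{P_\xi>0\},\qquad P_\xi(z,t)=\p_tF(\xi)\,t+\frac12\sum_{i,j=1}^{2n}X_iX_jF(\xi)\,z_iz_j .
\end{equation}
By Proposition \ref{P:exp} there is exactly one number $\lambda(\xi)>0$ such that $K_\xi$ carries a positive $p$-harmonic function which vanishes on $\p K_\xi$ and is homogeneous of degree $\lambda(\xi)$. At the other boundary points $\ell$ is bounded away from zero, and we set $\lambda(\xi)=1$.

We write $\cP(\Om,\xi,r)$ for the class of positive solutions in $\Om\cap B(\xi,r)$ which vanish continuously on $\p\Om\cap B(\xi,r)$. They are extended by zero to the rest of the ball.

\begin{thrm}\label{T:rate}
Let $\Om$ be as above. There exist $L,r_0>0$ with the following property. Let $g_0\in\p\Om$, $0<r<r_0$, and let $u\in\cP(\Om,g_0,Lr)$ solve \eqref{pharm}. If $g\in\Om\cap B(g_0,r)$ and $\overline g$ is a point of $\p\Om$ nearest to $g$, then
\begin{equation}\label{rate}
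\frac{u(g)}{u(A_r(g_0))}\asymp\frac{d_\Om(g)}{r}\left(\frac{d_\Om(g)+\ell(\overline g)}{r+\ell(\overline g)}\right)^{\lambda(\overline g)-1}.
\end{equation}
All constants depend only on $n$, $p$ and $F$.
\end{thrm}

Thus the decay is linear below the scale $\ell$ and of order $\lambda$ above it. No tangent ball is required, and characteristic points need not be isolated. We do not know of an earlier estimate of this kind, uniform over the boundary, even for $p=2$. Remark \ref{R:iso} gives the simpler form of \eqref{rate} at a nondegenerate characteristic point. Remark \ref{R:deg} shows that the range of validity of \eqref{lin} is governed by $\ell$, and not in general by the distance to $\Sigma_\Om$.

The next two theorems hold in any Carnot group $\bG$, for \eqref{pharm} and for the equations \eqref{eqA} below, whose coefficients are merely measurable. By the \emph{data} we mean $\bG$, $p$, the constant $\Lambda$ in \eqref{struct}, and the quantities $M$, $N(\cdot)$ in Definition \ref{D:unif}, where $R_0$ is also introduced.

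\begin{thrm}[Boundary comparison principle]\label{T:cp}
Let $\Om\subset\bG$ be uniform. There exist $C,L$, depending only on the data, such that for $g_0\in\p\Om$, $0<r<R_0/L$ and $u,v\in\cP(\Om,g_0,Lr)$,
\[
C^{-1}\frac{v(A_r(g_0))}{u(A_r(g_0))}\le\frac{v(g)}{u(g)}\le C\,\frac{v(A_r(g_0))}{u(A_r(g_0))},\qquad g\in\Om\cap B(g_0,r).
\]
In particular this holds at every boundary point, characteristic or not, of a bounded $C^{1,1}$ domain in $\Hn$.
\end{thrm}

This extends Theorem 1.3 of \cite{GP}, with $Lr$ in place of $6r$ so as to leave room for Harnack chains. It is the sub-Riemannian counterpart of the theorem of \cite{Ha}, and we expect that Hara's proof could be adapted to give it as well. Theorem \ref{T:rate} needs more. One has to compare a solution in $\Om$ with a solution in $K_\xi$ through arbitrarily many scales, and a fixed loss at each step would accumulate. Given two domains with a common boundary point $\xi$, let
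\[
\ep(s)=\frac1s\sup\big\{\max(d_{\Om_1}(g),d_{\Om_2}(g))\ \big|\ g\in(\Om_1\triangle\Om_2)\cap B(\xi,s)\big\},
\]
with $\sup\emptyset=0$. Note that $\ep\le1$ and that $s\ep(s)$ is nondecreasing.

\begin{thrm}\label{T:two}
Let $\Om_1,\Om_2\subset\bG$ be NTA with the same constants, or let $\Om_1=\Om_2$ be uniform. There exist $C,L,\gamma>0$, depending only on the data, with the following property. Let $\xi\in\p\Om_1\cap\p\Om_2$, $0<r<R_0/L$, $v\in\cP(\Om_1,\xi,Lr)$ and $u\in\cP(\Om_2,\xi,Lr)$. Put $m(s)=v(A^1_s(\xi))/u(A^2_s(\xi))$, where $A^i_s$ is a corkscrew point of $\Om_i$. Then
\[
\left|\log\frac{m(\rho)}{m(r)}\right|\le C+C\int_\rho^r\ep(s)^\gamma\,\frac{ds}{s},\qquad 0<\rho\le r.
\]
\end{thrm}

This statement is in the spirit of Warschawski's distortion theorems for conformal maps \cite{W}. In the proof we shrink the ball while approaching the boundary, as is done for linear equations in \cite{BaBu}, \cite{A}, \cite{DS}. To handle the nonlinearity we use the identity \eqref{hara} and the way of testing at two levels of the quotient, both of which are taken from \cite[Section 3]{Ha}. The new point is Proposition \ref{P:step}, in which the loss from one scale to the next is a factor close to $1$, although the domains differ.

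For $p=2$, boundary comparison gives the H\"older continuity of $v/u$ by the usual oscillation argument. In view of \cite{LN2} one might expect the same for all $p$, at least in smooth domains. This is false.

\begin{thrm}\label{T:holder}
Let $p\ge3$, and in $\mathbb H^1$ let $u=t+xy/2$ and $K=\{u>0\}$. Then $u$ solves \eqref{pharm}, and for some $r_1>0$ there is a solution $v\in\cP(K,e,r_1)$ of \eqref{pharm} such that $v/u$ is not H\"older continuous, of any order, in $K\cap B(e,r)$ for any $0<r<r_1$.
\end{thrm}

Hara \cite[Section 8]{Ha} has an example, within his class of weighted operators, in which the quotient has no limit. In Theorem \ref{T:holder} the operator is $\mathcal L_p$ itself. Whether, for $\mathcal L_p$ in a smooth domain, the quotient always has a limit at a characteristic point is not decided here.

\section{Preliminaries}\label{S:prelim}

Let $\bG$ be a Carnot group with identity $e$, left-invariant horizontal frame $X=(X_1,\dots,X_m)$, dilations $\delta_r$ and homogeneous dimension $Q$. We use the Carnot--Carath\'eodory distance $d$, which is geodesic, left-invariant and homogeneous. Its balls satisfy $|B(g,r)|=c\,r^Q$, and we write $B_r=B(e,r)$. We denote by $W^{1,p}_H$ the space of $f\in L^p$ with $|Xf|\in L^p$. On every ball $B$ of radius $r$ one has the Poincar\'e inequality \cite{J2}
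\begin{equation}\label{poinc}
\|f-f_B\|_{L^p(B)}\le Cr\|Xf\|_{L^p(B)} .
\end{equation}

The group $\Hn$ is $\R^{2n+1}$, with points $(z,t)=(x,y,t)$, product
\[
(z,t)(z',t')=\big(z+z',\ t+t'+\tfrac12(\la x,y'\ra-\la x',y\ra)\big),
\]
dilations $\delta_r(z,t)=(rz,r^2t)$, and frame
\[
X_i=\p_{x_i}-\frac{y_i}2\p_t,\qquad X_{n+i}=\p_{y_i}+\frac{x_i}2\p_t,\qquad i=1,\dots,n.
\]
One has $d(e,(z,t))\asymp|z|+|t|^{1/2}$ and $d(e,(z,0))=|z|$. In particular $d$ is equivalent to the gauge distance used in \cite{GP}. Left translations are affine and $g^{-1}=-g$, so every ball is symmetric about its center in the Euclidean sense.

\section{$p$-Harmonic functions}\label{S:pharm}

Let $\cA:\bG\times\R^m\to\R^m$ be measurable in $g$ and continuous in $\zeta$. We assume that for some $\Lambda\ge1$ and all $\kappa>0$,
\begin{equation}\label{struct}
\begin{gathered}
\la\cA(g,\zeta),\zeta\ra\ge\Lambda^{-1}|\zeta|^p,\qquad|\cA(g,\zeta)|\le\Lambda|\zeta|^{p-1},\\
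\la\cA(g,\zeta)-\cA(g,\zeta'),\zeta-\zeta'\ra\ge0,\qquad\cA(g,\kappa\zeta)=\kappa^{p-1}\cA(g,\zeta).
\end{gathered}
\end{equation}
A \emph{solution} in an open set $D$ is a continuous $u\in W^{1,p}_{H,loc}(D)$ such that
\begin{equation}\label{eqA}
\int_D\la\cA(g,Xu),X\varphi\ra\,dg=0
\end{equation}
for all $\varphi\in W^{1,p}_H(D)$ with compact support. The class \eqref{struct} is preserved by left translations and dilations. When $\cA=|\zeta|^{p-2}\zeta$, solutions are called \emph{$p$-harmonic}.

Two elementary estimates will be used. If $u\in\cP(\Om,e,R)$, we test with $\eta^p(u-k)_+$, where $\eta$ is a cutoff and $k>0$, and let $k\to0$. This gives $u\in W^{1,p}_{H,loc}(B_R)$ and
\begin{equation}\label{cacc}
\|Xu\|_{L^p(B_s)}\le\frac{C}{s'-s}\|u\|_{L^p(B_{s'})},\qquad s<s'<R.
\end{equation}
If $h$ is a positive solution in $D$, and $\varphi\in W^{1,p}_H(D)$ is bounded with compact support, then testing with $|\varphi|^ph^{1-p}$ gives
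\begin{equation}\label{log}
\int_D|\varphi|^p|X\log h|^p\,dg\le C\int_D|X\varphi|^p\,dg .
\end{equation}

The following regularity results are found in \cite{CDG}, \cite{D}. Since solutions are quasiminimizers of the $p$-energy, they also follow, for every $p>1$, from \cite{KS}, \cite{Bj}.

\begin{thrm}\label{T:reg}
There are $C>0$ and $a\in(0,1)$, depending on $\bG,p,\Lambda$, and in {\rm(ii)} on $c$, such that:
\begin{itemize}
\item[(i)] A nonnegative solution in $B(g,r)$ is either zero or positive. If it is positive, then $|\log u(g')-\log u(g)|\le C(d(g,g')/r)^a$ for $g'\in B(g,r/2)$.
\item[(ii)] If $\xi\in\p\Om$, $|B(\xi,s)\setminus\Om|\ge c|B(\xi,s)|$ for $s\le2r$, and $u\in\cP(\Om,\xi,3r)$, then
\[
\sup_{B(\xi,\rho)}u\le C(\rho/r)^a\,r^{-Q/p}\|u\|_{L^p(B(\xi,2r))},\qquad 0<\rho\le r .
\]
\end{itemize}
\end{thrm}

For $\mathcal L_p$ we also need three standard facts, see \cite{D}, \cite{BB}. Locally uniform limits of $p$-harmonic functions are $p$-harmonic. A subsolution lies below a supersolution in a bounded open set $D$ if both are continuous on $\overline D$ and are so ordered on $\p D$. If the complement of $D$ has positive lower density at each point of $\p D$, then every continuous function on $\p D$ has a unique $p$-harmonic extension in $C(\overline D)$.

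\section{Uniform and NTA domains}\label{S:nta}

A \emph{chain} of length $k$ in $\Om$ is a sequence $g_0,\dots,g_k\in\Om$ with $4d(g_{i-1},g_i)\le\min(d_\Om(g_{i-1}),d_\Om(g_i))$ for each $i$. For $\xi\in\p\Om$ we set
\[
\Om(\xi,r,\theta)=\{g\in\Om\cap B(\xi,r)\mid d_\Om(g)\ge\theta r\}.
\]

\begin{dfn}\label{D:unif}
A domain $\Om\ne\bG$ is \emph{uniform} if there are $M\ge1$, $R_0\in(0,\infty]$ and a function $N(\cdot)$ such that, for all $\xi\in\p\Om$ and $0<r<R_0$:
\begin{itemize}
\item[(i)] the set $\Om(\xi,r,1/M)$ contains a point $A_r(\xi)$, called a corkscrew point;
\item[(ii)] for $0<\theta<1$, any two points of $\Om(\xi,r,\theta)$ are joined by a chain in $\Om$ of length at most $N(\theta)$.
\end{itemize}
It is \emph{NTA} if, in addition, $B(\xi,r)\setminus\Om$ contains a point at distance at least $r/M$ from $\p\Om$.
\end{dfn}

These are the usual corkscrew and Harnack chain conditions. The following theorem is due to Monti and Morbidelli \cite{MM}.

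\begin{thrm}\label{T:MM}
Bounded domains of Euclidean class $C^{1,1}$ in $\Hn$ are NTA.
\end{thrm}

In this section and the next, constants depend only on the data.

\begin{lemma}\label{L:thin}
Let $\Om$ be uniform and $0<\theta<R_0/(2M)$. If $f\in W^{1,p}_H(B_{s+6M\theta})$ vanishes outside the strip $\{g\in\Om\mid d_\Om(g)<\theta\}$, then
\[
\|f\|_{L^p(B_s)}\le C\theta\|Xf\|_{L^p(B_{s+6M\theta})}.
\]
\end{lemma}

\begin{proof}
Let $\{\xi_i\}$ be a maximal $\theta$-separated subset of $\p\Om$. The balls $B(\xi_i,3M\theta)$ cover the strip and have bounded overlap. Those which meet $B_s$ lie in $B_{s+6M\theta}$. Each of them contains the ball $B(A_{2M\theta}(\xi_i),\theta)$, on which $f=0$. Hence \eqref{poinc} holds on it without the term $f_B$. Summing the $p$-th powers proves the lemma.
\end{proof}

The next lemma contains the Carleson estimate, compare \cite{AS}. We include the short proof.

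\begin{lemma}\label{L:basic}
Let $\Om$ be uniform. There are $C,L,\beta>0$ such that, if $\xi\in\p\Om$, $r<R_0/L$, $u\in\cP(\Om,\xi,Lr)$ and $u(A_r(\xi))=1$, then
\begin{gather}
C^{-1}(d_\Om(g)/r)^\beta\le u(g)\le C(r/d_\Om(g))^\beta,\qquad g\in\Om\cap B(\xi,8r),\label{chain}\\
\|u\|_{L^p(B(\xi,4r))}\le Cr^{Q/p}.\label{carl}
\end{gather}
If $\Om$ is NTA, then also
\begin{equation}\label{hold}
u(g)\le C(d_\Om(g)/r)^a,\qquad g\in\Om\cap B(\xi,r).
\end{equation}
\end{lemma}

\begin{proof}
We may take $\xi=e$ and $r=1$. Given $g\in\Om\cap B_8$, let $\overline g$ be a nearest boundary point, $s=d_\Om(g)$, and $j\ge0$ the first integer with $2^js\ge1$. Consecutive points of the list
\[
g,\ A_s(\overline g),\ A_{2s}(\overline g),\ \dots,\ A_{2^js}(\overline g),\ A_1(e)
\]
are joined by chains of length at most $N(1/(24M))$. Along each chain $d_\Om$ changes by a bounded factor. So for a suitable $L\ge24$ the balls $B(g',d_\Om(g'))$, with $g'$ in one of these chains, lie in $\Om\cap B_L$. Theorem \ref{T:reg}(i) gives $|\log u(g)|\le C(j+1)$, which is \eqref{chain}.

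Let $4\le s<s'\le8$ and $\theta=c(s'-s)$. By \eqref{chain}, Lemma \ref{L:thin} applies to $(u-C\theta^{-\beta})_+$. If $c$ is small, \eqref{cacc} then yields
\[
\|u\|_{L^p(B_s)}\le C\theta^{-\beta}+C\theta\|Xu\|_{L^p(B_{(s+s')/2})}\le C'(s'-s)^{-\beta}+\tfrac12\|u\|_{L^p(B_{s'})}.
\]
These norms are finite, and the standard iteration lemma \cite[Lemma 6.1]{Gi} gives \eqref{carl}. Finally, \eqref{hold} follows from \eqref{carl} and Theorem \ref{T:reg}(ii) applied at $\overline g$.
\end{proof}

We record a consequence of \eqref{chain}. If $r<R_0/L$, $u\in\cP(\Om,g_0,(L+2)r)$, $g\in\Om\cap B(g_0,r)$, and $\overline g$ is a nearest boundary point, then $u\in\cP(\Om,\overline g,Lr)$ and
\begin{equation}\label{move}
u(g)\asymp u(A_{d_\Om(g)}(\overline g)),\qquad u(A_r(g_0))\asymp u(A_r(\overline g)).
\end{equation}

\section{Proof of Theorems \ref{T:cp} and \ref{T:two}}\label{S:two}

Let $\Om_1,\Om_2,\xi,r,u,v$ be as in Theorem \ref{T:two}, with $L$ from Lemma \ref{L:basic}. For $0<\theta\le1$ we have
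\begin{equation}\label{incl}
\Om_1(\xi,r,\theta)\subset\Om_2(\xi,r,\theta/2)\qquad\text{if }\ \ep(2r)\le\theta/4.
\end{equation}
Indeed, for $g$ in the first set, the ball $B(g,\theta r/2)$ lies in $\Om_1\cap B(\xi,2r)$, and $d_{\Om_1}>2r\ep(2r)$ on it. It therefore misses $\Om_1\triangle\Om_2$. When $\ep(2r)\le\theta/4$ and $\theta\le1/M$ we define
\[
\cM(r,\theta)=\sup_{\Om_1(\xi,r,\theta)}\frac vu ,
\]
which is positive and finite by \eqref{chain}.

\begin{prop}\label{P:step}
There are $J\ge2$, $0<\theta_*\le1/(16M)$ and $C>0$ such that, if $0<\theta\le\theta_*$ and $\ep(2r)\le\theta^J$, then
\[
\cM(r/2,\theta/2)\le(1+C\theta^{1/4})\,\cM(r,\theta).
\]
\end{prop}

\begin{proof}
We normalize so that $\xi=e$, $r=1$, $v(A^1_1(e))=1$ and $\cM(1,\theta)=1$. Let $J=(\beta+2)/a$, and fix an integer $k$ with
\begin{equation}\label{kdef}
\frac k2>p\Big(\beta+\frac14\Big)+Q\Big(1+\frac1{4a}\Big).
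\end{equation}
Constants may depend on $k$, since $k$ depends only on the data. Put
\[
\tau=\theta^{\beta+1},\qquad\sigma=1+\theta^{1/4},\qquad h=u+\tau,\qquad w_\kappa=(v-\kappa h)_+\quad(1\le\kappa\le2).
\]
We take $\theta_*$ so small that $\sigma^{2k+2}\le2$ and $6M\theta\le1/(16k)$.

For small $\theta_*$ we have $v<\tau/2$ on $B_1\setminus\Om_2$. This is trivial if $\Om_1=\Om_2$. Otherwise \eqref{hold} gives $v\le C\ep(2)^a\le C\theta^{\beta+2}$ on that set. It follows that, for a Lipschitz function $\eta$ with compact support in $B_1$, the functions $\eta(v-\tau/2)_+$ and $\eta w_\kappa$ have compact support in $D=\Om_1\cap\Om_2\cap B_1$. Both $v$ and $\kappa h$ are solutions in $D$. Moreover, since $\cM(1,\theta)=1$, in $B_1$ the function $w_\kappa$ vanishes outside the strip $\{g\in\Om_1\mid d_{\Om_1}(g)<\theta\}$.

For $j=0,\dots,k$ let
\[
s_j=\frac78-\frac{j}{8k},\qquad E_j=\int_{B_{s_j}\cap\{v>\sigma^{2j}h\}}\big(|Xv|^p+|Xh|^p\big)\,dg .
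\]
By \eqref{cacc} and \eqref{carl}, the norm of $v$ in $W^{1,p}_H(B_1)$ is at most $C$. On $\{v>h\}$ we have $h\le2(v-\tau/2)$, hence $|Xh|\le2(v-\tau/2)|X\log h|$. So \eqref{log}, with $\varphi=\eta(v-\tau/2)_+$ and $\eta=1$ on $B_{7/8}$, gives $E_0\le C$.

We claim that
\begin{equation}\label{decay}
E_{j+1}\le C\theta^{1/2}E_j,\qquad 0\le j<k.
\end{equation}
Omitting the variable $g$, set
\[
I_\kappa=\la\cA(Xv)-\kappa^{p-1}\cA(Xh),\,Xv-\kappa Xh\ra ,
\]
which is nonnegative by \eqref{struct}. As a function of $\kappa$, it is a linear combination of $1,\kappa,\kappa^{p-1},\kappa^p$. The two middle terms cancel in Hara's identity \cite[(9)]{Ha}:
\begin{equation}\label{hara}
\begin{split}
&\sigma^pI_\kappa-(\sigma+\sigma^{p-1})I_{\sigma\kappa}+I_{\sigma^2\kappa}\\
&\qquad=(\sigma-1)(\sigma^{p-1}-1)\big(\la\cA(Xv),Xv\ra+(\sigma\kappa)^p\la\cA(Xh),Xh\ra\big).
\end{split}
\end{equation}
Since $I_{\sigma\kappa}\ge0$, we obtain
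\begin{equation}\label{point}
|Xv|^p+|Xh|^p\le C\theta^{-1/2}\big(I_{\sigma^{2j}}+I_{\sigma^{2j+2}}\big).
\end{equation}
Let $\kappa$ be $\sigma^{2j}$ or $\sigma^{2j+2}$, and let $s'=(s_j+s_{j+1})/2$. Lemma \ref{L:thin} gives $\|w_\kappa\|_{L^p(B_{s'})}\le C\theta E_j^{1/p}$. Choose $0\le\eta\le1$ equal to $1$ on $B_{s_{j+1}}$ and to $0$ outside $B_{s'}$, with $|X\eta|\le16k$. We test the equations of $v$ and $\kappa h$ with $\eta w_\kappa$ and subtract. By H\"older's inequality,
\begin{align*}
\int_{\{v>\kappa h\}}\eta I_\kappa\,dg&=-\int w_\kappa\la\cA(Xv)-\kappa^{p-1}\cA(Xh),X\eta\ra\,dg\\
&\le C\|w_\kappa\|_{L^p(B_{s'})}E_j^{1-1/p}\le C\theta E_j .
\end{align*}
Integrating \eqref{point} over $B_{s_{j+1}}\cap\{v>\sigma^{2j+2}h\}$ now proves \eqref{decay}. Thus $E_k\le C\theta^{k/2}$, and by Lemma \ref{L:thin}
\begin{equation}\label{small}
\int_{B_{5/8}}(v-\sigma^{2k}h)_+^p\,dg\le C\theta^{k/2}.
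\end{equation}

It remains to turn \eqref{small} into a pointwise bound. Let $g\in\Om_1(e,1/2,\theta/2)$, a subset of $\Om_1(e,1,\theta/4)$. By \eqref{incl}, $v$ and $h$ are positive solutions in $B(g,\theta/8)$, and $v\ge c\theta^\beta$ there by \eqref{chain}. Suppose that $v(g)>\sigma^{2k+2}h(g)$. By Theorem \ref{T:reg}(i), we have $v>\sigma^{2k+1}h$ on the ball $B(g,c\theta^{1+1/(4a)})\subset B_{5/8}$. On this ball
\[
v-\sigma^{2k}h\ge(1-\sigma^{-1})v\ge c\theta^{\beta+1/4}.
\]
In view of \eqref{kdef}, this contradicts \eqref{small} when $\theta_*$ is small. Hence $v(g)\le\sigma^{2k+2}(u(g)+\tau)$. Since $\tau\le C\theta v(g)$, we conclude that $v(g)\le(1+C\theta^{1/4})u(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $r_j=2^{-j}r$, and let $l\ge0$ be the integer with $r_l\le\rho<2r_l$. By \eqref{chain}, $m(\rho)\asymp m(r_l)$ and $m(r_{j+1})\asymp m(r_j)$. Put $\gamma=1/(4J)$ and
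\[
\theta_0=\theta_1=1,\qquad\theta_j=\max\big(\theta_{j-1}/2,\ \ep(2r_j)^{1/J}\big)\quad(j\ge2).
\]
For $j\ge2$ we have $\theta_j^{1/4}\le2^{-1/4}\theta_{j-1}^{1/4}+\ep(2r_j)^\gamma$, and $\ep(2r_j)\le2\ep(s)$ when $2r_j\le s\le4r_j$. Therefore
\begin{equation}\label{sum}
\sum_{j=0}^l\theta_j^{1/4}\le C+C\int_\rho^r\ep(s)^\gamma\frac{ds}s .
\end{equation}

Call $j$ \emph{good} if $\theta_j\le\theta_*$. Let $Y_j=\cM(r_j,\theta_j)$ if $j$ is good, and $Y_j=m(r_j)$ if it is not. In either case $m(r_j)\le CY_j$. Indeed, for good $j$ the point $A^1_{r_j}(\xi)$ belongs to $\Om_1(\xi,r_j,\theta_j)$, and by \eqref{incl} to $\Om_2(\xi,r_j,1/(2M))$. So $u(A^1_{r_j}(\xi))\asymp u(A^2_{r_j}(\xi))$.

If $j$ and $j+1$ are both good, then $\theta_{j+1}\ge\theta_j/2$ and Proposition \ref{P:step} give $Y_{j+1}\le(1+C\theta_j^{1/4})Y_j$. Otherwise $\theta_{j+1}>\theta_*/2$, and \eqref{incl}, \eqref{chain} give
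\[
Y_{j+1}\le Cm(r_{j+1})\le C'Y_j\le\exp(C''\theta_{j+1}^{1/4})\,Y_j .
\]
We multiply these inequalities and use $Y_0=m(r)$ and \eqref{sum}. This proves the upper bound for $\log(m(\rho)/m(r))$. The lower bound follows by exchanging the two domains and the two functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cp}]
Replace $L$ by $L+2$. Given $g$, apply Theorem \ref{T:two} with $\Om_1=\Om_2=\Om$, $\xi=\overline g$ and $\rho=d_\Om(g)$. Here $\ep\equiv0$, and \eqref{move} gives the estimate. The last assertion follows from Theorem \ref{T:MM}.
\end{proof}

\section{Characteristic cones}\label{S:cones}

From now on $\bG=\Hn$ and the equation is \eqref{pharm}. A \emph{characteristic cone} is a domain
\[
K=\{P>0\},\qquad P(z,t)=\pm t-q(z),
\]
where $q$ is a quadratic form. We fix a bound $H$ for $\|q\|=\max_{|z|=1}|q(z)|$. In this section constants depend only on $n$, $p$ and $H$.

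\begin{lemma}\label{L:cone}
The cone $K$ is NTA, with $R_0=\infty$ and with $M$, $N(\cdot)$ depending only on $n$ and $H$.
\end{lemma}

\begin{proof}
If $P(\xi)=0$, the group law gives $P(\xi\,\delta_r(z,t))=r\la XP(\xi),z\ra+r^2P(z,t)$. It is therefore enough to verify Definition \ref{D:unif} at $\xi=e$, $r=1$, uniformly for the domains $\{S>0\}$ with
\[
S=\la\zeta,z\ra+b(\pm t-q(z)),\qquad b\ge0,\quad|\zeta|+b=1,\quad\|q\|\le H.
\]
These polynomials form a compact family. Each has nowhere vanishing Euclidean gradient, so it changes sign near each of its zeros. Each set $\{S>0\}$ is connected, being one side of a graph.

Every $S$ is positive on some closed ball in $B_1$ and negative on another, and the same balls serve for all nearby members of the family. Both corkscrew conditions follow by compactness.

Suppose that (ii) fails for some $\theta$. Then there are $S_j\to S$ and points $g_j\to g$, $g_j'\to g'$, such that $S_j>0$ on $B(g_j,\theta)\cup B(g_j',\theta)$ and the shortest chains from $g_j$ to $g_j'$ in $\{S_j>0\}$ have lengths tending to infinity. Since $S\ge0$ near $g$ and $g'$, both points lie in $\{S>0\}$. Join them by a path in this set. For large $j$ we have $S_j>0$ on a fixed neighborhood of the path. This provides chains of bounded length, a contradiction.
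\end{proof}

For Euclidean cones, homogeneous $p$-harmonic functions were constructed in \cite{T1}, \cite{PV}. Here we obtain them from Theorem \ref{T:cp}.

\begin{prop}\label{P:exp}
There is a unique $\lambda=\lambda(K)$ for which some positive $p$-harmonic function $U$ in $K$ vanishes continuously on $\p K$ and satisfies $U\circ\delta_s=s^\lambda U$ for all $s>0$. One has $a\le\lambda\le\beta$. If $K'$ is defined by the same sign and by a form $q'$ with $\|q'\|\le H$, then
\begin{equation}\label{cont}
|\lambda(K)-\lambda(K')|\le C\|q-q'\|^{\gamma/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $D_R=K\cap\{|z|<R,\ |t|<R^2\}=\delta_RD_1$. The complement of $D_R$ has positive lower density at every boundary point, by Lemma \ref{L:cone} and because the cylinder is convex. Let $u$ be the $p$-harmonic function in $D_1$ with boundary values $P$. It is positive, since a vertical segment joins each point of $D_1$ to a boundary point where $P>0$. Put $A=A_1(e)$ and take $A_s(e)=\delta_sA$. After a dilation and a normalization, $u\in\cP(K,e,L)$ and $u(A)=1$.

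For $x\ge0$ let $f(x)=-\log u(\delta_{\exp(-x)}A)$. Theorem \ref{T:cp}, applied to $u$ and its dilates, gives
\[
|f(x+x')-f(x)-f(x')|\le C .
\]
Hence $\lim_j2^{-j}f(2^jx)$ exists, is additive, and differs from $f$ by at most $C$. Being locally bounded, it equals $\lambda x$ for some $\lambda$. Thus $u(\delta_sA)\asymp s^\lambda$ for $0<s\le1$, and $a\le\lambda\le\beta$ by \eqref{hold} and \eqref{chain}.

The functions $u_s=s^{-\lambda}u\circ\delta_s$ satisfy $u_s(\delta_RA)\asymp R^\lambda$ whenever $sR\le1$. By Lemma \ref{L:basic} and Theorem \ref{T:reg}(i), on any given ball they are uniformly bounded and equicontinuous for small $s$. Let $\mathcal V$ be the set of their locally uniform limits along sequences $s_j\to0$. This set is nonempty, locally bounded, locally equicontinuous, and invariant under $V\mapsto s^{-\lambda}V\circ\delta_s$ for every $s>0$. Its members are positive and $p$-harmonic in $K$, vanish on $\p K$, and satisfy $V(\delta_RA)\asymp R^\lambda$ for all $R$. By Theorem \ref{T:cp} with $r\to\infty$, any two of them satisfy $V'\le CV$.

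So $W=\sup_{V\in\mathcal V}V$ is continuous and homogeneous of degree $\lambda$. Let $U_R$ be the $p$-harmonic function in $D_R$ with boundary values $W$. By comparison, $V\le U_R\le CV$ for every $V\in\mathcal V$. Hence $U_R\ge W$, and by comparison again $U_R$ increases with $R$. Uniqueness in the Dirichlet problem gives $U_R\circ\delta_s=s^\lambda U_{R/s}$. Therefore $U=\lim_{R\to\infty}U_R$ has the required properties.

Finally, let $U,U'$ be such functions in $K,K'$, of degrees $\lambda,\lambda'$. At a point of $(K\triangle K')\cap B_s$ both $|P|$ and $|P'|$ are at most $\|q-q'\|s^2$. Moving vertically to the two boundaries, we see that $\ep(s)\le C\|q-q'\|^{1/2}$. Theorem \ref{T:two} gives
\[
|\lambda-\lambda'|\log(1/\rho)\le C+C\|q-q'\|^{\gamma/2}\log(1/\rho),\qquad0<\rho\le1 .
\]
Letting $\rho\to0$ proves \eqref{cont} and, when $q=q'$, the uniqueness of $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{T:rate}}\label{S:rate}

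Constants now depend on $n$, $p$ and $F$, and $r_0\le1$ is small. The domain $\Om$ is NTA by Theorem \ref{T:MM}. We first treat the scales below $\ell$ by barriers of Hopf type. This is the regime of \cite{GP}, and only the $C^{1,1}$ regularity of $F$ is used.

\begin{lemma}\label{L:lin}
If $\xi\in\p\Om$, $0<\rho\le r\le\min(\ell(\xi),r_0)$ and $u\in\cP(\Om,\xi,Lr)$, then $u(A_\rho(\xi))\asymp(\rho/r)\,u(A_r(\xi))$.
\end{lemma}

\begin{proof}
Let $\tilde F(g)=F(\xi\,\delta_rg)/(r\ell(\xi))$ and $\tilde\Om=\{\tilde F>0\}$. Rescale $u$ accordingly, and normalize it so that $u(A_1(e))=1$. The function $g\mapsto F(\xi g)$ has Euclidean gradient $(XF(\xi),\p_tF(\xi))$ at $e$, and its second derivatives are locally bounded, uniformly in $\xi$. Since $r\le\ell(\xi)$, there is $C_1\ge1$ such that in $B_1$
\[
|X\tilde F|\le C_1,\qquad|\tilde F(z,t)-\la\nu,z\ra-bt|\le C_1(|z|^2+t^2),
\]
where $|\nu|=1$ and $|b|\le C_1$. Put
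\[
\psi_\pm=\la\nu,z\ra+bt\pm2C_1(|z|^2+t^2),\qquad E=\{|z|^2+t^2<c_1^2\},
\]
with $c_1$ so small that $\overline E\subset B_{1/2}$ and $1/2\le|X\psi_\pm|\le2$ in $E$. Then $|\mathcal L_p\psi_\pm|\le C$ in $E$. For a function $\Phi$ with $\Phi'>0$,
\[
\mathcal L_p\Phi(\psi)=\Phi'(\psi)^{p-2}\big((p-1)\Phi''(\psi)|X\psi|^p+\Phi'(\psi)\mathcal L_p\psi\big).
\]
So for a large constant $k$, $h_-=\exp(k\psi_-)-1$ is a subsolution in $E$, and $h_+=1-\exp(-k\psi_+)$ is a supersolution.

We compare them with $u$ on $\p(\tilde\Om\cap E)$. Where $\tilde F=0$ we have $h_-\le0=u\le h_+$. On $\tilde\Om\cap\p E$ we have $\psi_+\ge C_1c_1^2$, and $u\le C$ by \eqref{hold}. At a point of $\p E$ where $h_->0$ we have $\tilde F\ge C_1c_1^2$, hence $d_{\tilde\Om}\ge c$, and $u\ge c$ by \eqref{chain}. Consequently
\[
c\,h_-\le u\le C\,h_+\qquad\text{in }\tilde\Om\cap E.
\]
For $0<s\le c$, the point $(s\nu,0)$ is at distance $s$ from $e$, and $\tilde F\asymp h_\pm\asymp s$ there. Its distance to $\p\tilde\Om$ is thus comparable to $s$, and \eqref{chain} gives $u(A_s(e))\asymp u(s\nu,0)\asymp s$. For $c\le s\le1$ the estimate $u(A_s(e))\asymp s$ is contained in \eqref{chain}.
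\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
By \eqref{move} it suffices to prove that, for $\xi\in\p\Om$, $0<\rho\le r<r_0$ and $u\in\cP(\Om,\xi,Lr)$,
\begin{equation}\label{rate2}
\frac{u(A_\rho(\xi))}{u(A_r(\xi))}\asymp\frac\rho r\left(\frac{\rho+\ell}{r+\ell}\right)^{\lambda-1},\qquad\ell=\ell(\xi),\quad\lambda=\lambda(\xi).
\end{equation}
There is $c_0>0$ with $\max(|XF|,|\p_tF|)\ge c_0$ on $\p\Om$, and we take $r_0<c_0$. Whenever $K_\xi$ is defined, $|\p_tF(\xi)|\ge c_0$. So the sets $K_\xi$ are characteristic cones with a common bound $H$, and $\lambda$ is bounded on $\p\Om$. If $r\le\ell$, then \eqref{rate2} follows from Lemma \ref{L:lin}.

Suppose that $\ell<r$. Then $|\p_tF(\xi)|\ge c_0>\ell$, and $K_\xi$ is defined. The curve $s\mapsto\xi(sz,0)$ is an integral curve of $\sum z_iX_i$. Hence the quadratic part in $z$ of the Taylor expansion of $F(\xi(z,t))$ is the one in \eqref{cone}. Since $|z|\le s$ and $|t|\le Cs^2$ in $B_s$, we obtain
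\[
|F(\xi g)-P_\xi(g)|\le C(\ell s+s^{2+\alpha}),\qquad g\in B_s,\quad\ell\le s\le r .
\]
At a point $g\in(\xi^{-1}\Om\,\triangle\,K_\xi)\cap B_s$, both $|F(\xi g)|$ and $|P_\xi(g)|$ obey the same bound. If $r_0$ is small, the $t$-derivatives of both functions have modulus at least $c_0/2$ in $B_{Cr_0}$. So each of the two boundaries is reached from $g$ by changing $t$ by at most $C(\ell s+s^{2+\alpha})$. For the pair $\xi^{-1}\Om$, $K_\xi$ at the point $e$ this means that
\[
\ep(s)\le C(\ell/s+s^\alpha)^{1/2},\qquad\text{and hence}\qquad\int_\ell^r\ep(s)^\gamma\frac{ds}s\le C .
\]
By Lemma \ref{L:cone} the two domains are NTA with constants independent of $\xi$. We apply Theorem \ref{T:two} to $u(\xi\,\cdot)$ and the homogeneous solution in $K_\xi$, and find
\[
u(A_s(\xi))\asymp(s/r)^\lambda\,u(A_r(\xi)),\qquad\ell\le s\le r,\quad s>0 .
\]
If $\rho\ge\ell$, this is \eqref{rate2}. If $\rho<\ell$, we take $s=\ell$ and use Lemma \ref{L:lin} between the scales $\rho$ and $\ell$. The left side of \eqref{rate2} is then comparable to $(\rho/\ell)(\ell/r)^\lambda$, and so is the right side.
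\end{proof}

\begin{rmrk}\label{R:iso}
Let $g_0\in\Sigma_\Om$ be nondegenerate, in the sense that $\ell(\xi)\asymp d(\xi,g_0)$ for $\xi\in\p\Om$ near $g_0$. For small $r$ we then have $d_\Om(g)+\ell(\overline g)\asymp d(g,g_0)$ and $r+\ell(\overline g)\asymp r$. By \eqref{cont}, $|\lambda(\overline g)-\lambda(g_0)|\le Cd(g,g_0)^{\alpha\gamma/2}$. So \eqref{rate} becomes
\[
\frac{u(g)}{u(A_r(g_0))}\asymp\frac{d_\Om(g)}r\left(\frac{d(g,g_0)}r\right)^{\lambda(g_0)-1}.
\]
This applies at the poles of a gauge ball. There $K_{g_0}=\{\pm t>0\}$, and $\lambda(g_0)=2$ for every $p$, because $t$ is $p$-harmonic.
\end{rmrk}

\begin{rmrk}\label{R:deg}
In $\mathbb H^1$ let $F=t+xy/2-xy^2$ near $e$. Then $XF=(-y^2,x(1-2y))$, so $e$ is an isolated characteristic point. At $\xi=(0,y,0)$, with $y$ small, we have $d(\xi,\Sigma_\Om)=|y|$ but $\ell(\xi)=y^2$. Since $t+xy/2$ is $p$-harmonic (see Section \ref{S:holder}), $\lambda(\xi)\to\lambda(e)=2$ as $y\to0$. With $r=c|y|$ for any fixed $c>0$, and $\rho=y^2$, the right side of \eqref{rate2} is $o(\rho/r)$. Thus the range $r<d(g_0,\Sigma_\Om)/M$ in \cite[Theorem 1.2]{GP} must in general be replaced by $r\le c\,\ell(g_0)$ if the constant is to be independent of $g_0$. Near nondegenerate characteristic points the two ranges agree.
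\end{rmrk}

\section{Proof of Theorem \ref{T:holder}}\label{S:holder}

In $\mathbb H^1$ we use the coordinates $(x,y,s)$, where $s=t+xy/2$. They preserve the measure, and in them $X_1=\p_x$, $X_2=\p_y+x\p_s$, $u=s$ and $K=\{s>0\}$. By Fubini's theorem, a function $v(x,s)$ is $p$-harmonic if it is a weak solution of the planar equation
\begin{equation}\label{gru}
\operatorname{div}\big(\nabla_\zeta G(x,\nabla v)\big)=0,\qquad G(x,\zeta)=\frac1p(\zeta_1^2+x^2\zeta_2^2)^{p/2}.
\end{equation}
Affine functions of $s$ solve \eqref{gru}, for every $p>1$. The equation is invariant under translations in $s$, under $x\mapsto-x$, and under $(x,s)\mapsto(rx,r^2s)$. The comparison principle holds for it with the usual proof, since a compactly supported function with $\p_x\varphi=0$ is zero.

The idea is that $|Xu|=|x|$ vanishes on a plane which divides $K$. When $p\ge3$ this plane has zero capacity for the linearized equation, so a difference between the two sides dies out very slowly.

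\begin{proof}[Proof of Theorem \ref{T:holder}]
\emph{Step 1: construction of $v$.} Let $D=(-1,1)\times(0,1)$ and $\phi=s+xs(1-s)/2$. Then $\phi(x,0)=0$, $\phi(x,1)=1$ and $1/2\le\phi_s\le3/2$. Let $W_0$ be the completion of $C_0^\infty(D)$ in the norm $(\int_DG(x,\nabla\varphi))^{1/p}$. It embeds in $L^p(D)$, by the Poincar\'e inequality in the variable $x$. Let $v$ minimize $\int_DG(x,\nabla v)$ in $\phi+W_0$. Then $v$ solves \eqref{gru}. It has a continuous representative in $D$, by the interior regularity theory for \eqref{pharm} \cite{CDG}, \cite{KS}. Comparison with affine functions of $s$ gives
\begin{equation}\label{aff}
\frac s2\le v\le\frac{3s}2,\qquad\frac{1-s}2\le1-v\le\frac{3(1-s)}2 .
\end{equation}
In particular $v\in\cP(K,e,r_1)$ for a small $r_1>0$.

Away from $x=0$, \eqref{gru} is a Euclidean equation of $p$-Laplace type with smooth coefficients. So $v$ attains its data continuously on the sides $x=\pm1$ \cite[Chapter 6]{HKM}, and with \eqref{aff} we get $v\in C(\overline D)$. For the same reason, bounded solutions of \eqref{gru} satisfy interior H\"older estimates for the gradient in $\{x\ne0\}$ \cite{T2}.

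For $0<h<1$, the inequality $v(x,s+h)\ge v(x,s)+h/2$ holds on the boundary of $(-1,1)\times(0,1-h)$, by \eqref{aff} and because $\phi_s\ge1/2$. It therefore holds inside, and $v_s\ge1/2$ where $x\ne0$.

\smallskip
\emph{Step 2: the odd part of $v$.} Let $\tilde v(x,s)=v(-x,s)$ and $w=v-\tilde v$ on the square $(0,1)^2$. The boundary values of $w$ are $s(1-s)$ on the side $x=1$ and zero elsewhere. So $w\ge0$ by comparison. Moreover
\begin{equation}\label{linz}
\operatorname{div}(B\nabla w)=0,\qquad B=\int_0^1\nabla^2_\zeta G\big(x,(1-\kappa)\nabla\tilde v+\kappa\nabla v\big)\,d\kappa .
\end{equation}
Since $v_s,\tilde v_s\ge1/2$, the matrix $B$ is continuous and positive definite in the open square. The strong maximum principle gives $w>0$ there.

\smallskip
\emph{Step 3: blow-up.} Suppose that $v/u$ is H\"older continuous in $K$ near $e$. Restricting to $y=0$, we find $b\in[1/2,3/2]$ and $\mu>0$ such that
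\begin{equation}\label{assume}
|v(x,s)/s-b|\le C(|x|+\sqrt s)^{2\mu}
\end{equation}
near the origin. The positive continuous function $r^{-2-\mu}w(r,r^2)$ then tends to zero with $r$. For $j\ge2$ let $r_j$ be a point where it attains its maximum over $(0,1/j]$, and put
\[
v_j(x,s)=\frac{v(r_jx,r_j^2s)}{r_j^2},\qquad w_j(x,s)=\frac{w(r_jx,r_j^2s)}{w(r_j,r_j^2)} .
\]
Then $w_j(1,1)=1$, and $w_j(\rho,\rho^2)\le\rho^{2+\mu}$ for $0<\rho\le1$.

By \eqref{assume}, the solutions $v_j$ converge to $bs$ locally uniformly in $\{s>0\}$. By the gradient estimates they converge in $C^1_{loc}$ where $x\ne0$. Hence $w_j$ solves an equation of the form \eqref{linz} whose matrix tends to
\[
\nabla^2_\zeta G(x,(0,b))=b^{p-2}\operatorname{diag}\big(x^{p-2},(p-1)x^p\big),
\]
locally uniformly in the quadrant $\{x>0,\ s>0\}$. By the Harnack, H\"older and Caccioppoli estimates for linear equations, a subsequence of $w_j$ converges in the quadrant, locally uniformly and weakly in $W^{1,2}_{loc}$. The limit $W$ is positive and smooth, and it satisfies
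\begin{gather}
\mathcal TW:=W_{xx}+\frac{p-2}xW_x+(p-1)x^2W_{ss}=0,\notag\\
W(\rho,\rho^2)\le\rho^{2+\mu},\qquad0<\rho\le1.\label{fast}
\end{gather}

\smallskip
\emph{Step 4: contradiction.} The operator $\mathcal T$ is uniformly elliptic, with bounded coefficients, in the disc of radius $1/2$ about $(1,1/2)$. Hopf's barrier in this disc and the positivity of $W$ give $W(1,s)\ge cs$ for $0<s\le1$. Let
\[
Z=\exp(kx^2)\sin\pi s,\qquad k=\frac\pi2\sqrt{p-1},\qquad\Gamma(x)=\int_x^1\kappa^{2-p}\,d\kappa .
\]
In $(0,1)^2$ we have $\mathcal TZ=2k(p-1)Z\ge0$ and $\mathcal T\Gamma=0$. Because $p\ge3$, $\Gamma(x)\to\infty$ as $x\to0$. Choose $c'>0$ such that $W\ge c'Z$ on the side $x=1$. For every $\eta>0$, the supersolution $W+\eta\Gamma-c'Z$ has nonnegative lower limit at each boundary point of the square, so it is nonnegative. Letting $\eta\to0$ we obtain $W\ge c'Z$. In particular $W(\rho,\rho^2)\ge c'\sin(\pi\rho^2)$, which contradicts \eqref{fast} for small $\rho$.
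\end{proof}

\begin{thebibliography}{AKSZ}

\bibitem[AT]{AT} F. Abedin and G. Tralli, \emph{Boundary regularity for subelliptic equations in the Heisenberg group}, arXiv:2506.05151.

\bibitem[A]{A} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan \textbf{53} (2001), 119--145.

\bibitem[AKSZ]{AKSZ} H. Aikawa, T. Kilpel\"ainen, N. Shanmugalingam and X. Zhong, \emph{Boundary Harnack principle for $p$-harmonic functions in smooth Euclidean domains}, Potential Anal. \textbf{26} (2007), 281--301.

\bibitem[AS]{AS} H. Aikawa and N. Shanmugalingam, \emph{Carleson-type estimates for $p$-harmonic functions and the conformal Martin boundary of John domains in metric measure spaces}, Michigan Math. J. \textbf{53} (2005), 165--188.

\bibitem[BaBu]{BaBu} R. F. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. \textbf{134} (1991), 253--276.

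\bibitem[BB]{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, European Mathematical Society, 2011.

\bibitem[Bj]{Bj} J. Bj\"orn, \emph{Boundary continuity for quasiminimizers on metric spaces}, Illinois J. Math. \textbf{46} (2002), 383--403.

\bibitem[CDG]{CDG} L. Capogna, D. Danielli and N. Garofalo, \emph{An embedding theorem and the Harnack inequality for nonlinear subelliptic equations}, Comm. Partial Differential Equations \textbf{18} (1993), 1765--1794.

\bibitem[CG]{CG} L. Capogna and N. Garofalo, \emph{Boundary behavior of nonnegative solutions of subelliptic equations in NTA domains for Carnot--Carath\'eodory metrics}, J. Fourier Anal. Appl. \textbf{4} (1998), 403--432.

\bibitem[CGN]{CGN} L. Capogna, N. Garofalo and D.-M. Nhieu, \emph{Mutual absolute continuity of harmonic and surface measures for H\"ormander type operators}, arXiv:0803.0784.

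\bibitem[D]{D} D. Danielli, \emph{Regularity at the boundary for solutions of nonlinear subelliptic equations}, Indiana Univ. Math. J. \textbf{44} (1995), 269--286.

\bibitem[DS]{DS} D. De Silva and O. Savin, \emph{A short proof of boundary Harnack principle}, J. Differential Equations \textbf{269} (2020), 2419--2429.

\bibitem[GP]{GP} N. Garofalo and N. C. Phuc, \emph{Boundary behavior of $p$-harmonic functions in the Heisenberg group}, Math. Ann. \textbf{351} (2011), 587--632. Statements are quoted from arXiv:1005.2602.

\bibitem[Gi]{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[Ha]{Ha} T. Hara, \emph{Boundary Harnack principle for $p$-harmonic functions on uniform domains}, arXiv:2612.00618.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, 1993.

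\bibitem[J1]{J1} D. Jerison, \emph{The Dirichlet problem for the Kohn Laplacian on the Heisenberg group, II}, J. Funct. Anal. \textbf{43} (1981), 224--257.

\bibitem[J2]{J2} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem[JK]{JK} D. Jerison and C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. \textbf{46} (1982), 80--147.

\bibitem[KS]{KS} J. Kinnunen and N. Shanmugalingam, \emph{Regularity of quasi-minimizers on metric spaces}, Manuscripta Math. \textbf{105} (2001), 401--423.

\bibitem[LU]{LU} E. Lanconelli and F. Uguzzoni, \emph{On the Poisson kernel for the Kohn Laplacian}, Rend. Mat. Appl. \textbf{17} (1997), 659--677.

\bibitem[LN1]{LN1} J. L. Lewis and K. Nystr\"om, \emph{Boundary behaviour for $p$ harmonic functions in Lipschitz and starlike Lipschitz ring domains}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 765--813.

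\bibitem[LN2]{LN2} J. L. Lewis and K. Nystr\"om, \emph{Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains}, Ann. of Math. \textbf{172} (2010), 1907--1948.

\bibitem[MM]{MM} R. Monti and D. Morbidelli, \emph{Regular domains in homogeneous groups}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2975--3011.

\bibitem[PV]{PV} A. Porretta and L. V\'eron, \emph{Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds}, J. Eur. Math. Soc. \textbf{11} (2009), 1285--1305.

\bibitem[T1]{T1} P. Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations \textbf{8} (1983), 773--817.

\bibitem[T2]{T2} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

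\bibitem[W]{W} S. E. Warschawski, \emph{On conformal mapping of infinite strips}, Trans. Amer. Math. Soc. \textbf{51} (1942), 280--335.

\end{thebibliography}

\end{document}
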